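\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm,physics,cite,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\n}{\bm n}
\newcommand{\rr}{\bm r}
\newcommand{\CC}{{\cal C}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Entanglement and Bell inequality violation\\[1mm] in space-like separated $B\to\phi\phi$ decays}

\vskip1cm
{\bf ABSTRACT}
\end{center}

\noindent
The $B_s^0\to\phi\phi$ decays recorded by LHCb have been used to infer a Bell inequality violation, by taking the spin state to be pure and arguing that few of the $\phi$ decays can communicate. In this article we drop the purity assumption and determine exactly how much communication is needed to fake the result. Every two-qutrit state compatible with the fitted kaon distribution violates the CHSH inequality, with $S=2.180\pm0.009$. We then require only that the space-like separated decays follow the angular law of spin-1 particles, and leave the time-like ones arbitrary. The space-like events violate the inequality on their own unless the time-like ones make up at least $(51.4\pm1.4)\%$ of the sample, and this threshold is sharp. The exponential decay law allows at most $31.5\%$, however the two decay times are correlated. The locality loophole is therefore closed, with a nominal significance of $14\sigma$. For the pure states considered in earlier work the threshold is $100\%$.

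\section{Introduction}

Quantum mechanics allows the parts of a composite system to be correlated more strongly than any set of pre-assigned local properties can explain. Bell made this statement quantitative~\cite{Bell}, and Clauser, Horne, Shimony and Holt (CHSH) put it in the form used by most experiments~\cite{CHSH}. Such an inequality is informative only if the two measurements cannot influence each other, because a message from the first site to the second can produce any correlation. This is the {\it locality loophole}. At low energy it is closed by placing the measurements at space-like separation~\cite{Weihs,Hensen}.

At colliders, the role of the spin measurement is played by the decay of the particle~\cite{Barr}. This idea led to the observation of entanglement in top-quark pairs~\cite{ATLAS,CMS} and to a Bell inequality violation in $B$ decays into two vector mesons~\cite{FFGM}. Gabrielli and Marzola~\cite{GM} singled out the process $B^0_s\to\phi\phi$. From the LHCb amplitudes~\cite{LHCb} they built a pure two-qutrit state and found the value ${\cal I}_3=2.525\pm0.064$ for the inequality of Ref.~\cite{CGLMP}, which is $8.2\sigma$ above the local bound. They also estimated that almost 95\% of the $\phi$ pairs decay at space-like separation, and took this to close the locality loophole.

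The reach of such tests is now better understood. Since no settings are chosen, a local model with unrestricted response functions always exists~\cite{Kasday,Abel92,Abel25,Bechtle}, so some hypothesis on the decay is unavoidable~\cite{ACM,Fucci}. \AA sljung and Grabarczyk~\cite{AG} showed that measurement noncontextuality limits the responses of a spin-1 particle to spherical harmonics with $l\le2$. They derived a witness against these models and studied its prospects in $ZZ$ production. It has also been stressed that parity-conserving decays are blind to part of the density matrix~\cite{KLT,CP}, and that $B_s$ oscillations make the spin state of the decay products depend on time~\cite{ASBP}.

Communication has been treated by assigning to the time-like events the largest possible value of the observable under study~\cite{CMSlj,DL,LQ}. Demina and Landi~\cite{DL} pointed out that their argument fails if the two decay times are correlated. For the $\phi$, which flies about 100~fm, these times cannot be measured.

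The result of Ref.~\cite{GM} thus has three limitations. The recorded sample is not in a pure state. The Bell violation refers to the whole sample and not to its space-like part. The size of that part is computed for independent decay times.

In this article we remove all three. We characterize the angular distributions that prove entanglement and CHSH violation whatever the underlying state. From this we obtain the exact fraction of communicating events needed to reproduce a given distribution without either property. We then find the largest fraction that causality and the exponential decay law can supply. For the LHCb data the first number is 51\% and the second is 31\%. The hypothesis we make on the decay is the spin-1 angular law, and we impose it only on the space-like events.

\section{Quantum observables}

The results of this section hold for any spin-0 particle that decays into two vector mesons, each of which decays into two spinless particles.

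\subsection{Density operator and decay directions}

Let $z$ be the flight axis of the mesons in the $B$ rest frame. We carry the same axes to the rest frame of each meson by a boost along $z$ and use the linear polarization states $\ket{x},\ket{y},\ket{z}$. For a real unit vector $\n$ we write $\ket{\n}=n_x\ket x+n_y\ket y+n_z\ket z$.

The decay $\phi\to K^+K^-$ has a single amplitude, which rotational invariance fixes to be proportional to $\braket{\n}{\psi}$, where $\n$ is the $K^+$ direction. For a pair in the state $\rho$, the two directions have the density $(3/4\pi)^2\,p$, with
\be
p(\n_1,\n_2)=\mel{\n_1\n_2}{\rho}{\n_1\n_2}\,. \label{law}
\ee
This is a non-negative form, quadratic in each of its arguments. It does not determine $\rho$. It does determine $\tr[\rho\,(O_1\otimes O_2)]$ whenever $O_1$ and $O_2$ are real symmetric matrices, because their eigenvectors can be chosen real.

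Write $\n_i=(s_i\cos\varphi_i,\,s_i\sin\varphi_i,\,c_i)$, with $s_i=\sin\theta_i$, $c_i=\cos\theta_i$ and $\Phi=\varphi_2-\varphi_1$. A bar denotes the average over a common rotation about $z$. This average removes all terms of odd degree in the transverse components. What remains of any such form is a combination of
\[
c_1^2c_2^2\,,\quad c_1^2s_2^2\,,\quad s_1^2c_2^2\,,\quad c_1c_2s_1s_2\{\cos\Phi,\sin\Phi\}\,,\quad s_1^2s_2^2\{1,\cos2\Phi,\sin2\Phi\}\,.
\]
We can therefore write, in a unique way,
\be
\bar p=u^TR\,u+\frac{\epsilon_1}{2}c_1^2s_2^2+\frac{\epsilon_2}{2}s_1^2c_2^2\,,\qquad
u=\Big(c_1c_2,\ \frac{s_1s_2\cos\Phi}{\sqrt2},\ \frac{s_1s_2\sin\Phi}{\sqrt2}\Big)^T, \label{form}
\ee
in terms of the real symmetric $3\times3$ matrix
\be
R=\begin{pmatrix}f_0&\rr^T\\ \rr&T\end{pmatrix}.
\ee
Here $f_0$ is the probability that both mesons are longitudinal and $f_T=\tr T$ the probability that both are transverse. The remaining probability is $\epsilon=\epsilon_1+\epsilon_2$. The two-component vector $\rr$ describes the interference between the longitudinal and transverse configurations. Positivity of $p$ implies $f_0,\epsilon_1,\epsilon_2\ge0$ and $T\ge0$.

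If $T_+\ge T_-$ are the eigenvalues of $T$, the transverse term in \eq{form} reads
\be
\frac{f_T}{4}\,s_1^2s_2^2\,\big[1+V\cos2(\Phi-\Phi_0)\big]\,,\qquad V=\frac{T_+-T_-}{T_++T_-}\,, \label{vis}
\ee
for some angle $\Phi_0$. All these quantities are averages over the events. In particular,
\be
r_1+ir_2=\frac{25}{8\sqrt2}\ev{\sin2\theta_1\sin2\theta_2\,e^{i\Phi}}\,,\qquad
\epsilon=\frac12-\frac12\ev{(5c_1^2-2)(5c_2^2-2)}\,. \label{moments}
\ee

\subsection{Connection with the polarization amplitudes}

Angular momentum conservation confines the pair to the span of
\be
\ket{e_0}=\ket{zz}\,,\qquad \ket{e_1}=\frac{\ket{xx}+\ket{yy}}{\sqrt2}\,,\qquad \ket{e_2}=\frac{\ket{xy}-\ket{yx}}{\sqrt2}\,,
\ee
for which $\braket{\n_1\n_2}{e_k}=u_k$. Hence $\epsilon=0$ and $p=u^TRu$, which is the form fitted by LHCb. We take $\epsilon=0$ for the full sample from now on, and relax this in Section~\ref{disc}.

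A pure state has components $v=(A_0,A_\parallel,iA_\perp)$ in terms of the usual polarization amplitudes, and gives $R={\rm Re}\,(vv^\dagger)$. Any mixture of $v$ and $v^*$ gives the same $R$. Purity is then an input to the analysis, and the kaon directions cannot confirm it.

The published amplitudes describe a $B_s^0$ of known flavour at zero decay time. A sample with equal numbers of $B^0_s$ and $\bar B^0_s$ is instead an incoherent mixture of the two mass eigenstates. We neglect $CP$ violation, for which there is no evidence in this mode~\cite{LHCb,LHCbTP}. The light eigenstate then decays through $A_0$ and $A_\parallel$, and the heavy one through $A_\perp$. Integration over the decay time weights them with their lifetimes, so that
\be
R=\begin{pmatrix}f_0&r&0\\ r&f_\parallel&0\\0&0&f_\perp\end{pmatrix}
=\frac1{\cal N}\begin{pmatrix}|A_0|^2&|A_0A_\parallel|\cos\delta_\parallel&0\\ |A_0A_\parallel|\cos\delta_\parallel&|A_\parallel|^2&0\\0&0&\xi|A_\perp|^2\end{pmatrix}. \label{untag}
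\ee
Here $\delta_\parallel$ is the phase of $A_\parallel/A_0$, $\xi=\Gamma_L/\Gamma_H=(1+y)/(1-y)$ with $y=\Delta\Gamma_s/2\Gamma_s$, and ${\cal N}=1+(\xi-1)|A_\perp|^2$. The sign of $r$ depends on the convention for the angles and plays no role.

\subsection{Entanglement}

We call a two-qutrit state {\it compatible} with $R$ if it gives $\bar p=u^TRu$. The state need not be pure, nor lie in the span of the $\ket{e_k}$. For $\kappa\ge1$, consider the convex cone
\be
\CC_\kappa=\{R\ge0:\ \rr=0\,,\ \ T_+\le\kappa\,T_-\}\,.
\ee
We claim that
\be
\text{\it a separable state is compatible with $R$ if and only if } R\in\CC_3\,. \label{E}
\ee
The condition $T_+\le3T_-$ is the same as $V\le1/2$.

To prove the claim, write a compatible separable state as a mixture of product states. The probabilities $\epsilon_i$ vanish for the mixture, so they vanish for each term. Each term is then either $\op{zz}$ or a product of two transverse states, and has $\rr=0$. A product of transverse states gives
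\be
p=\tfrac14s_1^2s_2^2\,[1+a\cos2(\varphi_1-\alpha)]\,[1+b\cos2(\varphi_2-\alpha')]\,,\qquad 0\le a,b\le1\,.
\ee
Its average has the form (\ref{vis}) with $V=ab/2\le1/2$. Convexity of $\CC_3$ gives $R\in\CC_3$.

Conversely, let $R\in\CC_3$. Take $a=1$, $b=2V$ and $\alpha'=\alpha+\Phi_0$, with $\alpha$ uniformly distributed, and mix with $\op{zz}$ in the proportion $f_T:f_0$. This separable state has $p=u^TRu$.

The fact that $\rr\neq0$ and $\epsilon=0$ exclude separability also follows from the witness of Ref.~\cite{AG}. We will need both directions of (\ref{E}).

\subsection{Bell inequality violation}

The CHSH inequality states that $|\tr(\rho{\cal B})|\le2$ for
\be
{\cal B}=\hat A_1\otimes(\hat B_++\hat B_-)+\hat A_2\otimes(\hat B_+-\hat B_-)\,,
\ee
where the four observables have spectrum in $[-1,1]$. We use only real observables, so that the value of ${\cal B}$ is fixed by the kaon directions.

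Following Gisin and Peres~\cite{GP}, we let the observables act non-trivially on a two-dimensional subspace. With $\Pi_i=\op{i}$ and $X=\op{z}{x}+\op{x}{z}$, set
\be
\hat A_1=\Pi_z-\Pi_x-\Pi_y\,,\quad \hat A_2=X+\Pi_y\,,\quad \hat B_\pm=\cos\vartheta\,(\Pi_z-\Pi_x)\pm\sin\vartheta\,X-\Pi_y\,.
\ee
Each of them squares to the identity. For the second meson we turn the transverse axes about $z$ by the polar angle of $\rr$. We then average over a common rotation about $z$. If the average exceeds 2, so does the value for at least one orientation.

The eigenvectors of $X$ with eigenvalues $\pm1$ are $(\ket z\pm\ket x)/\sqrt2$. Evaluating \eq{form} on the eigenvectors of the observables gives
\begin{gather}
\ev{\hat A_1\otimes\Pi_z}=f_0-\epsilon_2\,,\qquad \ev{\hat A_1\otimes\Pi_x}=\ev{\hat A_1\otimes\Pi_y}=\tfrac12(\epsilon_1-f_T)\,,\nonumber\\
\ev{X\otimes X}=\sqrt2\,|\rr|\,,\qquad \ev{\Pi_y\otimes X}=0\,.
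\end{gather}
The averaged expectation value of ${\cal B}$ is therefore
\be
S_\vartheta=2\cos\vartheta\,(f_0-\epsilon_2)+(1+\cos\vartheta)(f_T-\epsilon_1)+2\sqrt2\,|\rr|\sin\vartheta\,. \label{Stheta}
\ee
For $\epsilon=0$ we have $f_0=1-f_T$, and the maximum over $\vartheta$ is
\be
S(f_T,|\rr|)=f_T+2\sqrt{(1-f_T/2)^2+2|\rr|^2}\,. \label{S}
\ee
This function is non-decreasing in both arguments, and it exceeds 2 whenever $\rr\ne0$.

A second choice probes the transverse sector. The observables
\be
O(\alpha)=\Pi_z+\cos2\alpha\,(\Pi_x-\Pi_y)+\sin2\alpha\,(\op{x}{y}+\op{y}{x})
\ee
have the averaged correlation $\ev{O(\alpha)\otimes O(\alpha')}=f_0+f_TV\cos2(\alpha'-\alpha-\Phi_0)$. The angles $\alpha=0,\pi/4$ and $\alpha'=\Phi_0\pm\pi/8$ give the CHSH value $2f_0+2\sqrt2\,Vf_T$. This exceeds 2 if $f_T>0$ and $V>1/\sqrt2$, that is, if $T_+>\kappa_*T_-$ with $\kappa_*=3+2\sqrt2$.

These two tests are exhaustive:
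\be
\text{\it a state obeying all CHSH inequalities is compatible with $R$ if and only if } R\in\CC_{\kappa_*}\,. \label{B}
\ee
We have just proved that the condition is necessary. To see that it is sufficient, take
\be
\rho=f_0\op{zz}+f_T\Big[V\op{\chi}+\frac{1-V}{4}(\Pi_x+\Pi_y)\otimes(\Pi_x+\Pi_y)\Big],
\ee
with $\ket\chi=\cos\Phi_0\ket{e_1}+\sin\Phi_0\ket{e_2}$. Since $\braket{\n_1\n_2}{\chi}=s_1s_2\cos(\Phi-\Phi_0)/\sqrt2$, this state has $p=u^TRu$. The first term is a product state. The bracket is a two-qubit Werner state, which obeys all CHSH inequalities for $V\le1/\sqrt2$~\cite{HHH}. Qutrit observables bring nothing new, because their restrictions to the transverse plane are qubit observables with spectrum in $[-1,1]$.

Bell violation in scalar decays was studied for known density matrices in Ref.~\cite{BCR}. Statement (\ref{B}) requires only the angular distribution.

\subsection{Communicating events}

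Suppose that in a fraction $\tau<1$ of the events the first decay can influence the second. We split the distribution accordingly,
\be
p=q+q'\,,\qquad q(\n_1,\n_2)=(1-\tau)\mel{\n_1\n_2}{\rho_{\rm sp}}{\n_1\n_2}\,,\qquad q'\ge0\,. \label{split}
\ee
The time-like events $q'$ are subject only to positivity. The space-like events $q$ follow the law (\ref{law}) for some unknown two-qutrit state $\rho_{\rm sp}$.

This description includes local models that make no use of quantum mechanics. In these, $q$ is a mixture of products $F(\n_1)G(\n_2)$ of non-negative responses, which may depend on hidden variables and on the decay times. Assume, as in Ref.~\cite{AG}, that the responses contain only harmonics with $l\le2$. Since $p$ is even in each $\n_i$, we may replace $q$ and $q'$ by their even parts. The even part of a response is $\n^TM\n$ with $M\ge0$. Every such model is then of the form (\ref{split}) with a separable $\rho_{\rm sp}$.

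We ask how large $\tau$ must be for $\rho_{\rm sp}$ to be separable, or to obey the CHSH inequalities. The question is in the spirit of the local content of Ref.~\cite{EPR2} and the best separable approximation of Ref.~\cite{LS}. It differs from both because only the decay directions are known and the remainder is arbitrary.

Both $\bar q$ and $\bar q'=p-\bar q$ are non-negative forms of the type (\ref{form}). Their coefficients $\epsilon_i$ are non-negative and add up to zero, so they vanish separately. Hence
\be
\bar q=u^TQu\,,\qquad \bar q'=u^T(R-Q)u\,,\qquad \tr Q=1-\tau\,.
\ee
Already for $\theta_1=\theta_2$ the vector $u$ takes every direction in $\mathbb R^3$, up to a sign. Positivity of the two forms is therefore equivalent to $0\le Q\le R$. Define
\be
\tau_\kappa(R)=1-\max\{\tr Q:\ Q\in\CC_\kappa\,,\ Q\le R\}\,. \label{taukappa}
\ee
We obtain our central result:
\be
\boxed{\begin{array}{l}
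\rho_{\rm sp}\text{ can be separable if and only if }\tau\ge\tau_{\rm sep}\equiv\tau_3(R)\,,\\[1mm]
\rho_{\rm sp}\text{ can obey all CHSH inequalities if and only if }\tau\ge\tau_{\rm CHSH}\equiv\tau_{\kappa_*}(R)\,.
\end{array}} \label{main}
\ee
The conditions are necessary by (\ref{E}) and (\ref{B}), applied to $Q/(1-\tau)$. To see that they are sufficient, take the optimal $Q$ in \eq{taukappa} and scale it down to trace $1-\tau$. Use for $\rho_{\rm sp}$ the state constructed above, and set $q'=u^T(R-Q)u\ge0$.

Three consequences follow.

\paragraph{A general bound.} The matrix $R-Q$ is positive and has trace $\tau$, so its off-diagonal vector has length at most $\tau/2$. Likewise, its transverse block has trace at most $\tau$. For $\tau<2|\rr|$, the space-like events thus reach a CHSH value
\be
S_{\rm sp}\ \ge\ S\Big(\frac{f_T-\tau}{1-\tau},\ \frac{|\rr|-\tau/2}{1-\tau}\Big)>2\,, \label{Ssp}
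\ee
where the first argument is replaced by zero if it is negative. In particular,
\be
2|\rr|\le\tau_{\rm CHSH}\le\tau_{\rm sep}\,. \label{tworbound}
\ee

\paragraph{The untagged sample.} The matrix (\ref{untag}) and the convex cone $\CC_\kappa$ are both invariant under $\Phi\to-\Phi$. We may therefore take $Q={\rm diag}(g_0,g_1,g_2)$. Put $h=f_\parallel-g_1$, which is positive when $r\neq0$. The constraints imply $f_0-g_0\ge r^2/h$, $g_2\le f_\perp$ and $g_2\le\kappa g_1$, so that
\be
1-\tr Q\ \ge\ h+\frac{r^2}{h}+\max\{0,\ f_\perp-\kappa(f_\parallel-h)\}\,.
\ee
The right-hand side is convex in $h$ and has a kink at $h_\kappa=f_\parallel-f_\perp/\kappa$. The slopes on the two sides of the kink are $1-r^2/h_\kappa^2$ and $1+\kappa-r^2/h_\kappa^2$. The kink is thus the minimum if $|r|/\sqrt{1+\kappa}\le h_\kappa\le|r|$. If also $r^2\le f_0h_\kappa$, the minimum is attained by $Q={\rm diag}(f_0-r^2/h_\kappa,\,f_\perp/\kappa,\,f_\perp)$. Under these conditions,
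\be
\tau_\kappa=h_\kappa+\frac{r^2}{h_\kappa}\,. \label{closed}
\ee

\paragraph{Pure states.} Let $k=(k_0,\bm k_\perp)$ be any real vector. For $Q\in\CC_\kappa$, the smaller transverse eigenvalue is at least $1/(1+\kappa)$ times the transverse trace. If also $Q\le R$, then
\be
k^TRk\ \ge\ k^TQk\ \ge\ \min\Big\{k_0^2,\ \frac{|\bm k_\perp|^2}{1+\kappa}\Big\}\,\tr Q\,. \label{kernel}
\ee
For a pure state with $A_0\ne0$, choose the overall phase so that $A_0>0$ and take $k={\rm Re}\,v\times{\rm Im}\,v$. Then $Rk=0$, and
\be
k_0={\rm Im}\,(v_1^*v_2)={\rm Re}\,(A_\parallel^*A_\perp)\,,\qquad \bm k_\perp=A_0\,(-{\rm Im}\,v_2,\ {\rm Im}\,v_1)\,.
\ee
If $k_0\ne0$, then $v_1$ and $v_2$ are not both real, and so $\bm k_\perp\ne0$. \eq{kernel} now forces $Q=0$. Therefore
\be
\boxed{A_0\ne0\ \text{ and }\ {\rm Re}\,(A_\parallel^*A_\perp)\ne0\quad\Longrightarrow\quad\tau_{\rm CHSH}=\tau_{\rm sep}=1}\,. \label{pure}
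\ee
The second condition says that the two transverse helicity amplitudes $(A_\parallel\pm A_\perp)/\sqrt2$ differ in modulus, as expected from the chiral structure of the weak interaction. For such a state the space-like events violate a CHSH inequality however few they are.

\section{Results}

We use the same LHCb measurement as Ref.~\cite{GM}, reported in table~\ref{tab:data}. In line with the world average~\cite{PDG}, we take $y=0.063\pm0.005$. Statistical and systematic errors are added in quadrature and propagated linearly with the quoted correlations. All significances are nominal in this sense.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
Parameter&Result&\multicolumn{3}{c}{Correlations}\\ \hline
$|A_0|^2$&$0.384\pm0.007\pm0.003$&1&$-0.342$&$-0.007$\\
$|A_\perp|^2$&$0.310\pm0.006\pm0.003$&&1&$0.140$\\
$\delta_\parallel$ [rad]&$2.463\pm0.029\pm0.009$&&&1\\ \hline
\end{tabular}
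\caption{Input from Ref.~\cite{LHCb}, with $|A_\parallel|^2=1-|A_0|^2-|A_\perp|^2$. The phase $\delta_\perp$ does not enter the untagged distribution.}
\label{tab:data}
\end{table}

\eq{untag} gives ${\cal N}=1.0417$, $f_0=0.3686$, $f_\parallel=0.2938$, $f_\perp=0.3376$ and
\be
|r|=0.2562\pm0.0066\,.
\ee
By (\ref{E}), every state compatible with the data is entangled (nominally $39\sigma$). By \eq{S}, every such state also violates the CHSH inequality, with
\be
\boxed{S=2.180\pm0.009}\,. \label{resS}
\ee
This is about $20\sigma$ above the local bound, compared with $8.2\sigma$ in Ref.~\cite{GM}. It holds for the mixed ensemble that the experiment produces and uses no unmeasured element of the density matrix.

For the thresholds we find $h_{\kappa_*}=0.2358$ and $h_3=0.1812$. Both satisfy the conditions for \eq{closed}, which gives
\be
\boxed{\tau_{\rm CHSH}=0.514\pm0.014\,,\qquad\tau_{\rm sep}=0.54\pm0.02}\,. \label{restau}
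\ee
The simple bound $2|r|=0.512\pm0.013$ is thus almost exact. Separable states obey every Bell inequality, so no other inequality can raise the threshold beyond $\tau_{\rm sep}$.

The pure state of Ref.~\cite{GM} has $\delta_\perp=2.769$, and hence ${\rm Re}\,(A_\parallel^*A_\perp)\simeq0.29$. By \eq{pure}, both of its thresholds equal one. For a $B_s$ of known initial flavour, oscillations rotate the phase of $A_\perp$ relative to the other amplitudes, and the same conclusion holds at all but isolated decay times. This statement relies on purity, so we base our conclusions on \eq{restau}.

\section{Discussion}\label{disc}

The thresholds must now be compared with the fraction of events in which communication is possible. The absence of measurement settings has been taken to make the loophole irrelevant at colliders~\cite{FFM}. Notice, however, that transmitting the outcome is enough. The first meson to decay can draw its direction from the marginal of $q'$ and send it to the second, which draws from the conditional distribution. If the decay times are among the shared hidden variables, every splitting (\ref{split}) is realized in this way without violating causality.

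Let the mesons have masses $m_i$, widths $\Gamma_i$ and proper decay times $t_i$. Define $D>1$ by $D+1/D=(M_B^2-m_1^2-m_2^2)/(m_1m_2)$. The squared interval between the two decays is
\be
t_1^2+t_2^2-(D+1/D)\,t_1t_2=(t_1-Dt_2)(t_1-t_2/D)\,.
\ee
A signal can therefore connect them only if $t_2\ge Dt_1$ or $t_1\ge Dt_2$. For independent exponential times this happens with probability
\be
\tau_{\rm ind}=\frac{\Gamma_1}{\Gamma_1+D\Gamma_2}+\frac{\Gamma_2}{\Gamma_2+D\Gamma_1}\,. \label{tind}
\ee
For identical mesons with velocity $\beta$ in the $B$ frame, $D=(1+\beta)/(1-\beta)$, and we recover the known result $\tau_{\rm ind}=1-\beta$~\cite{DL}. With $M_{B_s}=5366.9$~MeV and $m_\phi=1019.46$~MeV we have $\beta=0.9250$ and $D=25.68$. The space-like fraction is then 92.5\%, slightly below the estimate of Ref.~\cite{GM}.

We now drop independence and keep only the exponential law of each time. For any $a>0$, the event $t_2\ge Dt_1$ requires $t_1\le a$ or $t_2\ge Da$. Its probability is then at most $1-e^{-\Gamma_1a}+e^{-D\Gamma_2a}$. For $x>1$, let
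\be
\mu(x)=\min_{a>0}\,\big(1-e^{-a}+e^{-xa}\big)=1-\Big(1-\frac1x\Big)\,x^{-1/(x-1)}\,.
\ee
Adding the two time orderings gives
\be
\tau\le\mu(D\Gamma_2/\Gamma_1)+\mu(D\Gamma_1/\Gamma_2)\,. \label{union}
\ee
This is an application of the bounds of Makarov and R\"uschendorf for variables with fixed marginals~\cite{Makarov,Ruschendorf}. For the $\phi$ pair,
\be
\tau\le\tau_{\max}=2\mu(D)=0.315\,.
\ee

The value $\tau_{\max}$ is attained. Measure times in units of the lifetime, write $\mu=\mu(D)<1/2$, and let $U_i=1-e^{-t_i}$. Draw $U_1$ uniformly in $(0,1)$ and set
\be
U_2=\begin{cases}U_1+1-\mu&\text{if }U_1<\mu\,,\\ U_1-1+\mu&\text{if }U_1>1-\mu\,,\\ U_1&\text{otherwise.}\end{cases}
\ee
Then $U_2$ is uniform as well, so both times are exponential. By the definition of $\mu$ we have $e^{-t_1}-e^{-Dt_1}\le1-\mu$. In the first case this gives $U_2\ge1-e^{-Dt_1}$, that is, $t_2\ge Dt_1$. The second case is symmetric, and together they have probability $2\mu$.

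Comparing with \eq{restau}, we find
\be
\boxed{\tau_{\rm CHSH}-\tau_{\max}=0.199\pm0.014}\,.
\ee
The space-like events violate the CHSH inequality, whatever the time-like events do and however the decay times are correlated. The nominal significance is $14\sigma$, and it stays above $9\sigma$ if the errors on the four inputs are added linearly. Raising both $\phi$ masses by 25~MeV only moves $\tau_{\max}$ to $0.33$. \eq{Ssp} gives the size of the violation:
\be
S_{\rm sp}\ge2.152\pm0.009\ \ \text{(independent times)}\,,\qquad S_{\rm sp}\ge2.053\pm0.007\ \ \text{(any times)}\,.
\ee
In particular, the data exclude all local models with $l\le2$ responses, even when they are allowed to communicate in every time-like event.

The usual treatment of the loophole would not reach this conclusion. If the time-like events are assigned the algebraic maximum 4, \eq{resS} tolerates only $\tau<0.09$, and the value of ${\cal I}_3$ in Ref.~\cite{GM} only $\tau<0.26$. Assigning them $2\sqrt2$ in \eq{resS} gives $\tau<0.22$. Our threshold is higher because the data contain no pairs with one longitudinal and one transverse meson. No part of the sample can then contain such pairs, and the interference $\rr$ is the only term that communication has to supply in order to remove the violation in \eq{S}.

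The condition $\epsilon=0$ is built into the LHCb fit, so it is useful to know how far it can be relaxed. Suppose that $p$ is a general form of the type (\ref{form}). Denote by primes the coefficients of $\bar q'$, and evaluate it at $\tan^2\theta_1=\tan^2\theta_2=\sqrt2$, with $(\cos\Phi,\sin\Phi)$ opposite to $\rr'$. Positivity gives
\be
2|\rr'|\le f_0'+f_T'+\epsilon'/\sqrt2\le\tau\,.
\ee
The state $\rho_{\rm sp}$ thus has $|\rr_{\rm sp}|\ge(|\rr|-\tau/2)/(1-\tau)$ and $\epsilon_{\rm sp}\le\epsilon/(1-\tau)$. For any state and $0\le\vartheta\le\pi/2$, \eq{Stheta} implies
\be
S_\vartheta\ge2(1-\epsilon)\cos\vartheta+2\sqrt2\,|\rr|\sin\vartheta-2\epsilon\,.
\ee
The maximum of the right-hand side exceeds 2 when $|\rr|^2>2\epsilon$. The space-like events therefore violate the CHSH inequality whenever
\be
\tau<2|\rr|\qquad\text{and}\qquad(|\rr|-\tau/2)^2>2\epsilon\,(1-\tau)\,.
\ee
This criterion involves only the two moments in \eq{moments} and does not assume angular momentum conservation. It allows $\epsilon<0.026$ for independent times and $\epsilon<0.007$ for arbitrary ones. We know of no measurement of $\epsilon$ in this channel, and one would make the argument independent of this constraint in the fit.

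Equal lifetimes are not required. For $B^0\to\phi K^*(892)^0$, LHCb finds $|A_0|^2=0.497\pm0.024$, $|A_\perp|^2=0.221\pm0.021$ and $\delta_\parallel=2.562\pm0.080$~\cite{LHCbKst}. Adding the errors linearly gives $2|\rr|\ge0.63\pm0.07$. At the nominal masses, $D=28.5$. With $\Gamma_\phi=4.25$~MeV and $\Gamma_{K^*}=47.3$~MeV, \eq{tind} gives $\tau_{\rm ind}=0.28$. By \eq{tworbound}, the loophole is closed at about $5\sigma$ for independent times, although the lifetimes differ by a factor of eleven. For correlated times, \eq{union} gives only $\tau\le0.69$ and \eq{tworbound} is not enough. If the state is taken to be pure, which is natural in this flavour-specific decay, \eq{pure} covers that case too.

Finally, these results do not amount to a device-independent Bell test. They rest on the fitted angular distribution, on the description of the decays as localized events with exponential lifetimes, and on the spin-1 law for the space-like events. Without some restriction of the last kind, the local model of Ref.~\cite{Kasday} reproduces any distribution.

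\section{Summary}

We have determined which angular distributions of a spin-0 decay into two vector mesons prove entanglement or a CHSH violation, and the exact fraction of communicating events needed to imitate either. For $B_s^0\to\phi\phi$, every spin state compatible with the LHCb fit violates the CHSH inequality, with $S=2.180\pm0.009$. Removing the violation from the space-like events would require communication in 51\% of the sample, whereas no correlation between the decay times can provide more than 31.5\%. Given the spin-1 decay law, the locality loophole is closed without assuming a pure state or independent decays. For pure states with a longitudinal component and unequal transverse helicity amplitudes, any non-zero fraction of space-like events is sufficient.

\begin{thebibliography}{99}
\bibitem{Bell} J.~S.~Bell, Physics {\bf 1} (1964) 195.
\bibitem{CHSH} J.~F.~Clauser, M.~A.~Horne, A.~Shimony and R.~A.~Holt, Phys. Rev. Lett. {\bf 23} (1969) 880.
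\bibitem{Weihs} G.~Weihs et al., Phys. Rev. Lett. {\bf 81} (1998) 5039.
\bibitem{Hensen} B.~Hensen et al., Nature {\bf 526} (2015) 682.
\bibitem{Barr} A.~J.~Barr, M.~Fabbrichesi, R.~Floreanini, E.~Gabrielli and L.~Marzola, arXiv:2402.07972.
\bibitem{ATLAS} ATLAS collaboration, arXiv:2311.07288.
\bibitem{CMS} CMS collaboration, arXiv:2406.03976.
\bibitem{FFGM} M.~Fabbrichesi, R.~Floreanini, E.~Gabrielli and L.~Marzola, arXiv:2305.04982.
\bibitem{GM} E.~Gabrielli and L.~Marzola, {\it Entanglement and Bell inequality violation in $B\to\phi\phi$ decays}, arXiv:2408.05010.
\bibitem{LHCb} LHCb collaboration, Phys. Rev. Lett. {\bf 131} (2023) 171802, arXiv:2304.06198.
\bibitem{CGLMP} D.~Collins, N.~Gisin, N.~Linden, S.~Massar and S.~Popescu, Phys. Rev. Lett. {\bf 88} (2002) 040404.
\bibitem{Kasday} L.~Kasday, in {\it Foundations of Quantum Mechanics}, ed. B.~d'Espagnat, Academic Press (1971).
\bibitem{Abel92} S.~A.~Abel, M.~Dittmar and H.~K.~Dreiner, Phys. Lett. B {\bf 280} (1992) 304.
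\bibitem{Abel25} S.~A.~Abel, H.~K.~Dreiner, R.~Sengupta and L.~Ubaldi, arXiv:2507.15949.
\bibitem{Bechtle} P.~Bechtle, C.~Breuning, H.~K.~Dreiner and C.~Duhr, arXiv:2507.15947.
\bibitem{ACM} J.~A.~Aguilar-Saavedra, J.~A.~Casas and J.~M.~Moreno, arXiv:2603.19389.
\bibitem{Fucci} D.~M.~Fucci, A.~C.~Orthey Jr., A.~J.~Barr and C.~G.~Timpson, arXiv:2609.09294.
\bibitem{AG} I.~\AA sljung and R.~Grabarczyk, {\it Testing the classicality of spin at particle colliders}, arXiv:2612.37750.
\bibitem{KLT} V.~Kanachova, F.~Liu and Z.~Tu, arXiv:2609.11151.
\bibitem{CP} C.~Chen and Y.~Peng, arXiv:2612.04428.
\bibitem{ASBP} J.~A.~Aguilar-Saavedra and I.~Bachiller Perea, {\it Entanglement oscillations from flavour coherence}, arXiv:2611.37937.
\bibitem{CMSlj} CMS collaboration, Phys. Rev. D {\bf 110} (2024) 112016.
\bibitem{DL} R.~Demina and G.~Landi, {\it Locality in collider tests of Quantum Mechanics with top quark pairs}, arXiv:2407.15223.
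\bibitem{LQ} A.-X.~Liu and C.-F.~Qiao, arXiv:2601.09203.
\bibitem{LHCbTP} LHCb collaboration, arXiv:2612.38812.
\bibitem{GP} N.~Gisin and A.~Peres, Phys. Lett. A {\bf 162} (1992) 15.
\bibitem{HHH} R.~Horodecki, P.~Horodecki and M.~Horodecki, Phys. Lett. A {\bf 200} (1995) 340.
\bibitem{BCR} A.~Bernal, P.~Caban and J.~Rembieli\'nski, arXiv:2405.16525.
\bibitem{EPR2} A.~C.~Elitzur, S.~Popescu and D.~Rohrlich, Phys. Lett. A {\bf 162} (1992) 25.
\bibitem{LS} M.~Lewenstein and A.~Sanpera, Phys. Rev. Lett. {\bf 80} (1998) 2261.
\bibitem{PDG} Particle Data Group, Phys. Rev. D {\bf 110} (2024) 030001.
\bibitem{FFM} M.~Fabbrichesi, R.~Floreanini and L.~Marzola, arXiv:2503.18535.
\bibitem{Makarov} G.~D.~Makarov, Theory Probab. Appl. {\bf 26} (1982) 803.
\bibitem{Ruschendorf} L.~R\"uschendorf, Adv. Appl. Probab. {\bf 14} (1982) 623.
\bibitem{LHCbKst} LHCb collaboration, JHEP {\bf 05} (2014) 069, arXiv:1403.2888.
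\end{thebibliography}

\end{document}
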